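\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Large perturbations without the Similarity theorem]
{Large Perturbations of Nest Algebras\\ without the Similarity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson proved that nest algebras at distance less than 1 have nests at distance less than 1, and that nests at distance less than 1 are similar.
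We give a short, self-contained proof of both statements that uses neither the Similarity theorem nor index theory.
It works on any Hilbert space, and the similarity $S$ between the nests $\M$ and $\N$ satisfies the optimal estimate $\|S-I\| \le d(\M,\N)$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The perturbation theory begun by Kadison and Kastler \cite{KK} asks what two operator algebras have in common when their unit balls are close.
For nest algebras, Lance \cite{Lance} proved that close algebras come from close nests, and that sufficiently close nests are similar.
Explicit constants were found by Davidson \cite{Dav_pert, DavNestAlgs}.
In particular, an order isomorphism of nests at distance $\gamma<\frac12$ from the identity is implemented by an invertible $S$ with $\|S-I\|\le 2\gamma$ \cite[Lemma 18.3]{DavNestAlgs}.

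In \cite{Dav_large}, Davidson showed that on separable Hilbert space the true threshold is 1.
Nest algebras at distance less than 1 have nests at distance less than 1, and such nests are similar.
His proof uses Halmos's model for two projections and a Fredholm index argument to obtain a dimension-preserving order isomorphism.
The operator $S$ then comes from his Similarity theorem \cite{Dav_sim}, a deep result which implements every such isomorphism.
For $\gamma\ge\frac12$, this gives $\|S-I\|<2+\varepsilon$.

In this note we construct $S$ directly.
If the nests are at distance $\gamma<1$, an elementary extension argument gives an operator $S$ with $\|S-I\|\le\gamma$ that maps each subspace of one nest \emph{into} the nearest subspace of the other.
Since no constant is lost, the Neumann series shows that $S$ is invertible and that these inclusions are equalities.
Preservation of dimension becomes a consequence of the similarity, and separability is not needed.
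The passage from algebras to nests, which is divided into cases in \cite{Dav_large}, is reduced to the single inequality $d(\M,\N)^2\le d(\T(\M),\T(\N))$.
Theorem~\ref{T:nests}, Corollary~\ref{C:implement} and Theorem~\ref{T:algebras} below contain Theorem 3.1, Corollary 3.2 and Theorem 4.4 of \cite{Dav_large}, respectively.

The ingredients are familiar.
Lemma~\ref{L:extend} is a special case of the two-nest form of Arveson's distance formula \cite{Arv}, and that formula has been part of this subject since \cite{Lance}.
The one-step extension in its proof is that of Parrott \cite{Parrott} and Davis, Kahan and Weinberger \cite{DKW}, by a method going back to M.~G.~Kre\u{\i}n.
Iterating it along a nest is the idea of Power \cite{Power}.
The use of rank one operators and of an extremal element of the nest in Section~4 comes from \cite[\S4]{Dav_large}.
Our main observation is that the distance formula, applied to the identity operator, already yields the similarity for every $\gamma<1$.
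None of the cited results is assumed.
We need only the Neumann series, square roots of positive operators, and compactness of closed balls of $\B(\H)$ in the weak operator topology.

\medskip
Throughout, $\H$ is a Hilbert space of any dimension.
We write $P_M$ for the orthogonal projection onto a closed subspace $M$, and $P^\perp=I-P$.
A \emph{nest} $\N$ is a chain of closed subspaces that includes $\{0\}$ and $\H$ and is closed under arbitrary intersections $\bigwedge$ and closed spans $\bigvee$.
Its \emph{nest algebra} is
\[
 \T(\N)=\{T\in\B(\H): TN\subseteq N \text{ for all } N\in\N\}.
\]
For an order isomorphism $\theta:\M\to\N$ of nests, put
\[
 \|\theta-\id\|=\sup_{M\in\M}\|P_{\theta(M)}-P_M\|.
\]
We say that $\theta$ \emph{preserves dimension} if $M_2/M_1$ and $\theta(M_2)/\theta(M_1)$ have the same Hilbert space dimension whenever $M_1<M_2$ in $\M$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
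\section{Projections}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We start with two standard facts.
For projections $P$ and $Q$, the two terms of $P-Q=Q^\perp P-QP^\perp$ are supported on orthogonal subspaces and take values in orthogonal subspaces. Therefore
\begin{equation}\label{E:max}
 \|P-Q\|=\max\big\{\|Q^\perp P\|,\ \|P^\perp Q\|\big\}.
\end{equation}

\begin{lem}\label{L:bijection}
If $\|P_M-P_N\|<1$, then $P_N$ maps $M$ bijectively onto $N$.
\end{lem}

\begin{proof}
If $x\in M$ and $P_Nx=0$, then $x=(P_M-P_N)x$, which forces $x=0$.
Also $P_NP_M=P_N(I+P_M-P_N)$ has range $N$, because $I+P_M-P_N$ is invertible.
\end{proof}

The next lemma is the case of the distance formula that we need.

\begin{lem}\label{L:extend}
Let $\theta:\M\to\N$ be an order-preserving map between nests on $\H$, and suppose that $\|P_{\theta(M)}^\perp P_M\|\le\gamma$ for all $M\in\M$.
Then there is an $X\in\B(\H)$ with $\|X\|\le\gamma$ such that $(I-X)M\subseteq\theta(M)$ for all $M\in\M$.
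\end{lem}

\begin{proof}
For $M\in\M$, call a linear map $X:M\to\H$ \emph{admissible} if $\|X\|\le\gamma$ and $x-Xx\in\theta(M)$ for all $x\in M$.
We claim that if $L<M$ in $\M$, then every admissible map $X$ on $L$ extends to an admissible map on $M$.

Put $Q=P_{\theta(M)}$. By hypothesis we may form $D=(\gamma^2I-P_MQ^\perp P_M)^{1/2}$, and
\begin{equation}\label{E:defect}
 \|Q^\perp x\|^2+\|Dx\|^2=\gamma^2\|x\|^2 \quad\text{for } x\in M.
\end{equation}
If $x\in L$, then $x-Xx\in\theta(L)\subseteq\theta(M)$. So $Q^\perp Xx=Q^\perp x$, and
\[
 \|QXx\|^2=\|Xx\|^2-\|Q^\perp x\|^2\le\|Dx\|^2 .
\]
Thus $Dx\mapsto QXx$ is a well-defined contraction from $DL$ into $\theta(M)$.
Extend it by continuity, and by zero on $(DL)^\perp$, to a contraction $C:\H\to\theta(M)$. Define
\[
 \widetilde Xx=Q^\perp x+CDx \quad\text{for } x\in M.
\]
On $L$, this equals $Q^\perp Xx+QXx=Xx$.
The two summands are orthogonal, so $\|\widetilde X\|\le\gamma$ by \eqref{E:defect}.
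Finally, $x-\widetilde Xx=Qx-CDx$ lies in $\theta(M)$. This proves the claim.

Given $\{0\}=M_0<M_1<\dots<M_n=\H$ in $\M$, start with the zero map on $M_0$ and extend it $n$ times.
The resulting operator is admissible on each $M_i$.
Hence the sets
\[
 \big\{X\in\B(\H): \|X\|\le\gamma,\ P_{\theta(M)}^\perp(I-X)P_M=0\big\},\qquad M\in\M,
\]
have the finite intersection property.
They are compact in the weak operator topology, so they have a common element.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distance between nests}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $d(\M,\N)$ denote the Hausdorff distance, in operator norm, between $\{P_M:M\in\M\}$ and $\{P_N:N\in\N\}$.

\begin{thm}\label{T:nests}
Let $\M$ and $\N$ be nests on $\H$ with $d(\M,\N)=\gamma<1$.
Exactly one order isomorphism $\theta:\M\to\N$ satisfies $\|\theta-\id\|<1$.
It has $\|\theta-\id\|=\gamma$, and there is an invertible operator $S$ with
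\[
 \|S-I\|\le\gamma \quad\text{and}\quad SM=\theta(M) \quad\text{for all } M\in\M.
\]
Consequently $\theta$ preserves dimension and $S\T(\M)S^{-1}=\T(\N)$.
\end{thm}

\begin{proof}
Call $M\in\M$ and $N\in\N$ \emph{partners} if $\|P_M-P_N\|<1$.
Every element of either nest has a partner.
Let $(M_1,N_1)$ and $(M_2,N_2)$ be pairs of partners with $M_1<M_2$.
If $N_2\le N_1$, then Lemma~\ref{L:bijection} gives
\[
 P_{N_2}M_1=P_{N_2}P_{N_1}M_1=P_{N_2}N_1=N_2=P_{N_2}M_2,
\]
which is impossible because $P_{N_2}$ is injective on $M_2$.
So $M_1<M_2$ implies $N_1<N_2$, and the converse holds by symmetry.
It follows that partners are unique, and that the map $\theta$ sending $M$ to its partner is an order isomorphism.
No other map can satisfy $\|\theta-\id\|<1$.
The partner of a subspace is the nearest element of the other nest, so $\|\theta-\id\|=\gamma$.

By \eqref{E:max}, Lemma~\ref{L:extend} applies to $\theta$. Let $X$ be the operator it provides.
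Then $S=I-X$ is invertible, since $\|X\|\le\gamma<1$, and $SM\subseteq\theta(M)$ for each $M\in\M$.
For the same reason, the compression $P_MS|_M=I_M-P_MX|_M$ is invertible on $M$. Hence
\[
 P_M(SM)=M=P_M\,\theta(M).
\]
As $P_M$ is injective on $\theta(M)$ by Lemma~\ref{L:bijection}, we conclude that $SM=\theta(M)$.

Thus $S\M=\N$, and so $S\T(\M)S^{-1}=\T(\N)$.
For $M_1<M_2$, the operator $S$ induces a bounded invertible map of $M_2/M_1$ onto $\theta(M_2)/\theta(M_1)$, so these Hilbert spaces have equal dimension.
\end{proof}

The bounds $2\gamma$ and $2+\varepsilon$ quoted in the introduction can now both be replaced by $\gamma$.

\begin{cor}\label{C:implement}
If $\theta:\M\to\N$ is an order isomorphism with $\|\theta-\id\|=\gamma<1$, then there is an invertible $S$ with $\|S-I\|\le\gamma$ and $SM=\theta(M)$ for all $M\in\M$.
\end{cor}

\begin{proof}
We have $d(\M,\N)\le\gamma$, and by uniqueness $\theta$ is the isomorphism of Theorem~\ref{T:nests}.
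\end{proof}

\begin{rem}
The estimate in Theorem~\ref{T:nests} is optimal for every pair of nests to which it applies.
Indeed, let $S$ be invertible with $SM=N$, and let $0\ne x\in M$.
Computing the sine of the angle between $\bC x$ and $\bC Sx$ in two ways gives
\[
 \frac{\dist(Sx,\bC x)}{\|Sx\|}=\frac{\dist(x,\bC Sx)}{\|x\|}\le\|S-I\|.
\]
So $\|P_M^\perp P_N\|$ and $\|P_N^\perp P_M\|$ are both at most $\|S-I\|$.
By \eqref{E:max}, $S\M=\N$ therefore implies $\|S-I\|\ge d(\M,\N)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distance between nest algebras}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in \cite{Dav_large}, the distance between operator algebras $\A$ and $\B$ is
\[
 d(\A,\B)=\max\Big\{\sup_{A\in\A,\,\|A\|\le1}\dist(A,\B),\ \sup_{B\in\B,\,\|B\|\le1}\dist(B,\A)\Big\}.
\]
This is at most the Hausdorff distance between the unit balls, so the next theorem holds for that distance too.

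\begin{thm}\label{T:algebras}
Any two nests $\M$ and $\N$ on $\H$ satisfy
\[
 d(\M,\N)^2\le d(\T(\M),\T(\N)).
\]
In particular, if $d(\T(\M),\T(\N))<1$, then $d(\M,\N)<1$ and the two nest algebras are similar.
\end{thm}

\begin{proof}
Let $\delta=d(\T(\M),\T(\N))$. Fix $M\in\M$ and put $P=P_M$.
Since $P^\perp AP=0$ for every $A\in\T(\M)$,
\begin{equation}\label{E:corner}
 \|P^\perp TP\|\le\dist(T,\T(\M))\le\delta\|T\| \quad\text{for } T\in\T(\N).
\end{equation}
Define
\begin{align*}
 N_0&=\bigvee\big\{N\in\N:\|P^\perp P_N\|\le\sqrt\delta\,\big\},\\
 N_1&=\bigwedge\big\{N\in\N:\|PP_N^\perp\|\le\sqrt\delta\,\big\}.
\end{align*}
The first family is a chain containing $\{0\}$, so its union is dense in $N_0$. Hence $\|P^\perp P_{N_0}\|\le\sqrt\delta$.
The same argument, applied to the orthogonal complements of the second family, gives $\|PP_{N_1}^\perp\|\le\sqrt\delta$.

Suppose that $N_0<N_1$.
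If some element of $\N$ lies strictly between them, let $K=L$ be such an element. Otherwise let $K=N_0$ and $L=N_1$.
Either way, every element of $\N$ is contained in $K$ or contains $L$.
Since $L>N_0$ and $K<N_1$, there are unit vectors $x\in L$ and $y\in K^\perp$ with $\|P^\perp x\|>\sqrt\delta$ and $\|Py\|>\sqrt\delta$.
The norm one operator $T=\langle\,\cdot\,,y\rangle x$ vanishes on $K$ and has range in $L$, so it belongs to $\T(\N)$. But
\[
 \|P^\perp TP\|=\|P^\perp x\|\,\|Py\|>\delta,
\]
contrary to \eqref{E:corner}.

Therefore $N_1\le N_0$, and so $\|PP_{N_0}^\perp\|\le\|PP_{N_1}^\perp\|\le\sqrt\delta$.
By \eqref{E:max}, $\|P-P_{N_0}\|\le\sqrt\delta$.
The roles of $\M$ and $\N$ are symmetric, so $d(\M,\N)\le\sqrt\delta$.
The last assertion now follows from Theorem~\ref{T:nests}.
\end{proof}

This completes the proof of Davidson's theorem.
He also showed that $d(\M,\N)<1$ does not force $d(\T(\M),\T(\N))<1$. We recall the simplest case of \cite[Example 4.5]{Dav_large}.

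\begin{ex}
In $\bC^2$, let $\M$ and $\N$ be the nests whose only nontrivial elements are $M=\bC(1,0)$ and $N=\bC(1,1)$, respectively.
Then $d(\M,\N)=1/\sqrt2$.
The unitary $T=\operatorname{diag}(1,-1)$ belongs to $\T(\M)$ and maps $N$ onto $N^\perp$.
So $\|P_N^\perp TP_N\|=1$, and the algebras are at distance 1.
\end{ex}

\begin{rem}
The square root estimate improves itself to a linear one.
In the proof of Theorem~\ref{T:algebras}, put $Q=P_{N_0}$ and write
\[
 P-Q=(PQ^\perp P-P^\perp QP^\perp)-(P^\perp QP+PQP^\perp).
\]
The first bracket has norm $\|P-Q\|^2\le\delta$ by \eqref{E:max}.
The second has norm $\|P^\perp QP\|$, which is at most $\delta/2$ by \eqref{E:corner} with $T=2Q-I$.
Thus for every $\delta<1$, the similarity satisfies
\[
 \|S-I\|\le\min\big\{\sqrt\delta,\ \tfrac32\delta\big\}.
\]
The best estimate recorded in \cite[Theorem 4.1]{Dav_large} is $4\delta$, for $\delta<\frac15$.
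\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
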